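\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Aff}{{\mathbf A}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.}\ \ }

\begin{document}

\title[Odd spin plane curves]{Rationality of the moduli of odd spin plane curves and of cubic fourfolds containing a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of plane curves of degree $d$ with a theta characteristic having exactly one section is rational over $\QQ$ for every $d\geq 5$. The case $d=6$ shows that the Hassett divisor $\cC_8$ of cubic fourfolds containing a plane is rational.
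\end{abstract}

\maketitle

The smooth cubic fourfolds which contain a plane form a divisor $\cC_8$, of dimension $19$, in the moduli space of cubic fourfolds \cite{Ha}. Projection from the plane associates to a general such cubic a plane sextic with an odd theta characteristic \cite{Vo}. Equivalently, one obtains a K3 surface of degree two with a Brauer class of order two of a certain type \cite{vG}. We study the birational type of $\cC_8$ and, more generally, of the moduli space $\cS_d^-$ of pairs $(C,\theta)$, where $C$ is a smooth plane curve of degree $d$ and $\theta$ is a theta characteristic with $h^0(\theta)=1$.

These spaces are unirational, because the pairs $(C,\theta)$ are parametrized by symmetric matrices of forms \cite{Be}. Unirationality is also known for several other Hassett divisors \cite{Nu} and for some divisors inside $\cC_8$ \cite{RS}. For $\cC_{26}$ and $\cC_{14}$ one obtains a rational variety after marking a suitable scroll on the cubic (\cite{FV}, \cite{DT}). The moduli space of plane curves of degree $d$, without a theta characteristic, is rational for all large $d$ (\cite{SB}, \cite{Ka}, \cite{BB}), but this does not give the rationality of its finite cover $\cS_d^-$. As far as we know, neither the rationality of $\cC_8$ nor that of $\cS_d^-$ for $d\geq6$ has been established before.

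We show that $\cS_d^-$ is rational over $\QQ$ for every $d\geq5$ (Theorem \ref{main}), and that so is $\cC_8$ (Theorem \ref{c8}). We leave aside the classical cases $d=3$, the $j$-line, and $d=4$, quartics with a bitangent.

Section \ref{quot} collects the facts on quotients which we need. In section \ref{theta} we write $\cS_d^-$ as the quotient of a vector space by a parabolic group. Dividing by the unipotent radical leaves a vector bundle over a space of nets of quadrics. In section \ref{lin} we exchange this bundle for a simpler one with the same rank and central character. The new bundle provides a slice which lowers $d$ by three, and section \ref{rat} carries out the resulting induction. Exchanging bundles of the same weight inside an induction of this kind is an idea we take from King and Schofield \cite{KS}. Section \ref{cubics} treats cubic hypersurfaces and K3 surfaces.

\section{Birational quotients}\label{quot}

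\subsection{Conventions}
All varieties, groups and representations are defined over $\QQ$, and `rational' means rational over $\QQ$. Statements on orbits and stabilizers refer to complex points. We write $X\sim Y$ if $X$ and $Y$ are birational over $\QQ$.

If a linear algebraic group $G$ acts on a geometrically irreducible variety $X$, then $X/G$ denotes any variety with function field $\QQ(X)^G$. By Rosenlicht's theorem, a dominant rational map $X\dashrightarrow Y$ whose general fibres are orbits gives $X/G\sim Y$. The action is generically free if the general stabilizer is trivial.

\subsection{Slices}\label{slice}
Let $A'\oplus A''$ be a direct sum of representations of $G$. If $a\in A'(\QQ)$ has a dense orbit in $A'$ and has stabilizer $G_a$, then
$$
(A'\oplus A'')/G\;\sim\;A''/G_a .
$$

\subsection{The no-name lemma}\label{noname}
Suppose that $G$ acts generically freely on $X$, and let $\cK$ be a $G$-equivariant vector bundle of rank $r$ on $X$. Then $\cK$ has a basis of invariant sections over a dense $G$-stable open subset of $X$. In particular,
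$$
\cK/G\;\sim\;X/G\times\Aff^r
$$
(\cite{BK}, \cite{Do}). This holds over $\QQ$: a dense open subset of $X$ is a $G$-torsor over its quotient (\cite{BF}, \S4), the bundle descends along this torsor, and the descended bundle is generically trivial.

We will need the following variant, in which a central subgroup acts non-trivially on the bundle.

\subsection{Lemma}\label{exchange}
Let $Z\subset G$ be a central subgroup which acts trivially on $X$, and suppose that $G/Z$ acts generically freely. Let $\cK$, $\cK'$ be $G$-equivariant vector bundles on $X$ of the same rank, on whose fibres $Z$ acts by the same character. Then $\cK$ and $\cK'$ are equivariantly isomorphic over a dense $G$-stable open subset of $X$.

\pf
The group $Z$ acts trivially on $\cK^\vee\otimes\cK'$. By \ref{noname} this bundle has a basis of invariant sections $e_1,\ldots,e_m$ over a dense $G$-stable open subset. Some linear combination of the $e_i$ is an isomorphism at any given point of that subset. Hence $\det(\sum c_ie_i)$ is a non-zero polynomial in the $c_i$. Choose $c_i\in\QQ$ for which it is not the zero section. Then $\sum c_ie_i$ is the required isomorphism on the complement of its zero locus.
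\qed

\subsection{Lemma}\label{unip}
Let $G$ be a reductive group acting on an affine variety $X$, and let $N$, $A'$, $A''$ be representations of $G$. Suppose that the action of $G$ on $X\times A'\times A''$ extends to $G\ltimes N$, with $\psi\in N$ acting by
$$
(x,a',a'')\longmapsto\bigl(x,\;a'+\ell_x(\psi),\;a''+c(x,a',\psi)\bigr),
$$
where $\ell_x:N\rightarrow A'$ is linear and injective for every $x\in X$. Then there is a $G$-stable subbundle $\cK\subset X\times A'$, of rank $\dim A'-\dim N$, such that
$$
(X\times A'\times A'')/(G\ltimes N)\;\sim\;(\cK\times A'')/G .
$$

\pf
The maps $\ell_x$ embed $X\times N$ as a $G$-stable subbundle of $X\times A'$. As $X$ is affine, composition with $\ell$ is a surjective map of $G$-modules
$$
\cO(X)\otimes\Hom(A',N)\longrightarrow\cO(X)\otimes\Hom(N,N).
$$
Since $G$ is reductive, the identity of $N$ has an invariant preimage. Its kernel $\cK$ is a $G$-stable complement to the image of $\ell$. The formula for the action shows that
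$$
N\times(\cK\times A'')\longrightarrow X\times A'\times A'',\qquad(\psi,z)\longmapsto\psi\cdot z,
$$
is an isomorphism. Thus restriction identifies the field of $N$-invariant functions with $\QQ(\cK\times A'')$, compatibly with the action of $G$.
\qed

\subsection{Two rationality theorems}\label{known}
If a group acts on a vector space $A$ by triangular matrices with respect to a basis defined over $\QQ$, then the quotient of $A$ is rational. This is Miyata's theorem \cite{Mi}. We apply it only to connected groups, whose $\QQ$-points are Zariski dense.

If $\dim V=3$, then the quotient $\End(V)^{\oplus2}/\PGL(V)$ for simultaneous conjugation is rational. This is Formanek's theorem \cite{Fo}.

\section{Theta characteristics and symmetric matrices}\label{theta}

\subsection{The moduli space}
Let $V=H^0(\PP^2,\cO(1))$ and let $d\geq5$. The pairs $(C,\theta)$, with $C\subset\PP^2$ a smooth curve of degree $d$ and $\theta^{\otimes2}\cong K_C$, form a finite \'etale cover of the space of smooth curves. The parity of $h^0(\theta)$ is locally constant \cite{Mu}, so the pairs with $h^0(\theta)=1$ form an open subset $T_d^-$ of this cover. We recall below that it is irreducible, and we define
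$$
\cS_d^-:=T_d^-/\PGL(V).
$$

\subsection{Determinantal representations}\label{det}
Let $B$ be a vector space of dimension $n=d-3$ and let $\cE=(B\otimes\cO(-1))\oplus\cO$ on $\PP^2$. The space of symmetric maps $M:\cE^\vee(-3)\rightarrow\cE$ is
$$
W_n=(V\otimes S^2B)\oplus(S^2V\otimes B)\oplus S^3V .
$$
We write its elements as
$$
M=\begin{pmatrix}L&Q\\ Q^t&H\end{pmatrix},
$$
where $L$ is a symmetric $n\times n$ matrix of linear forms, $Q$ is a column of $n$ quadratic forms and $H$ is a cubic form.

The bundle $S^2\cE(3)$ is globally generated, and symmetric matrices of corank at least two have codimension three. By transversality, the set $W_n^\circ$ of those $M$ for which $\det M$ defines a smooth curve $C_M$ is open and dense. For the same reason $\det L$ defines a smooth curve when $L$ is general.

We use the following result (\cite{Be}, Proposition 4.2). For $M\in W_n^\circ$, the sheaf $\theta_M$ in
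$$
0\longrightarrow\cE^\vee(-3)\stackrel{M}{\longrightarrow}\cE\longrightarrow\theta_M\longrightarrow0
$$
is a theta characteristic on $C_M$ with $h^0(\theta_M)=1$. Conversely, every theta characteristic with one section on a smooth plane curve of degree $d$ arises in this way. So we have a surjective morphism $W_n^\circ\rightarrow T_d^-$, and $T_d^-$ is geometrically irreducible.

\subsection{The group}\label{group}
We put
$$
G_n=\GL(V)\times\GL(B),\qquad P_n=G_n\ltimes\Hom(B,V).
$$
The group $G_n$ acts naturally on $W_n$. An element $\phi\in\Hom(B,V)$, viewed as a row of $n$ linear forms, acts by
\begin{equation}\label{act}
(L,Q,H)\longmapsto\bigl(L,\;Q+L\phi^t,\;H+2\phi Q+\phi L\phi^t\bigr).
\end{equation}

\subsection{Proposition}\label{model}
For $d\geq5$ and $n=d-3$ we have $\cS_d^-\sim W_n/P_n$.

\pf
We first show that the fibres of $W_n^\circ\rightarrow T_d^-$ are the orbits of $\Aut(\cE)$, acting by $M\mapsto aMa^t$. Note that
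$$
\Hom(\cE,\cE^\vee(-3))=0,\qquad\Ext^1(\cE,\cE^\vee(-3))=0 .
$$
Hence any homomorphism $\theta_M\rightarrow\theta_{M'}$ lifts uniquely to an endomorphism of $\cE$, and an isomorphism lifts to an automorphism $a$.

Suppose that $\theta_M\cong\theta_{M'}$. After replacing $M$ by $aMa^t$, we may assume that $M$ and $M'$ have the same image. Then $M=M'b$ for an automorphism $b$ of $\cE^\vee(-3)$, and by symmetry $M=b^tM'$. Thus $b^t$ preserves the common image, so it induces an automorphism of the line bundle $\theta_M$. This automorphism is a scalar $c$, and by uniqueness of lifts $b^t=c$. Therefore $M=cM'$ lies in the orbit of $M'$.

It follows that the general fibres of $W_n\dashrightarrow\cS_d^-$ are the orbits of the group generated by $\GL(V)$ and
$$
\Aut(\cE)=(\GL(B)\times\Gm)\ltimes\Hom(B,V).
$$
An element $\epsilon\in\Gm$ acts by $(L,Q,H)\mapsto(L,\epsilon Q,\epsilon^2H)$. The pair of scalars $(t^2,t^{-1})\in G_n$ with $t^3=\epsilon$ acts in the same way. So these orbits are the orbits of $P_n$.
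\qed

\section{Reduction to a reductive group}\label{lin}

\subsection{}\label{notation}
For a vector space $B$ of any dimension $n\geq1$, we consider the representation
$$
R_n:=(V\otimes S^2B)\oplus\Hom(B,V)\oplus S^3V
$$
of $G_n$, and the central subgroups
$$
Z=\{(t^2,t^{-1}):\;t^6=1\}\;\supset\;Z'=\{(t^2,t^{-1}):\;t^3=1\}.
$$
The group $Z$ acts trivially on $V\otimes S^2B$ and on $V^{\otimes3}$. It acts by the character $t^3$ on both $V^{\otimes2}\otimes B$ and $\Hom(B,V)$. In particular, $Z'$ acts trivially on all four spaces.

A general net of conics has non-trivial projective automorphisms, so for $n=3$ the no-name lemma does not apply over the space of matrices $L$ alone. Including the cubic form $H$ in the base removes this difficulty for all $n$.

\subsection{Lemma}\label{free}
Let $n\geq1$. The stabilizer in $G_n$ of a general point of $(V\otimes S^2B)\oplus S^3V$ is $Z$. The stabilizer of a general point of $R_n$ is $Z'$.

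\pf
Fix a smooth cubic $H$. Only finitely many elements of $\PGL(V)$ preserve the curve $H=0$. For a non-scalar $g\in\GL(V)$, the condition that $g(\det L)$ be proportional to $\det L$ is closed in $L$. It fails when $L$ is $x$ times the identity matrix and $x\in V$ is not an eigenvector of $g$. Hence, if $L$ is general and $(g,b)$ fixes $(L,H)$, then $g$ is a scalar $\lambda$. Moreover,
$$
\lambda^3=1,\qquad\lambda\,bLb^t=L .
$$

Write $L=x_0A_0+x_1A_1+x_2A_2$, with constant symmetric matrices $A_i$ and $A_0$ invertible. The second equation shows that $b$ commutes with $A_1A_0^{-1}$ and $A_2A_0^{-1}$. For general $L$ only scalars do so. Indeed, this is an open condition, and it holds if $A_0$ is the identity, $A_1$ is diagonal with distinct entries and all entries of $A_2$ are $1$.

So $b=t^{-1}$ is a scalar, $\lambda=t^2$ and $t^6=1$. The set of pairs $(L,H)$ with stabilizer $Z$ is therefore dense. As it is constructible, it contains a dense open set. The second assertion follows because $Z$ acts on $\Hom(B,V)$ by $t^3$.
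\qed

\subsection{Proposition}\label{linear}
For $n\geq2$ we have $W_n/P_n\sim R_n/G_n$.

\pf
Let $X\subset V\otimes S^2B$ be the set where the ternary form $\det L$, of degree $n\geq2$, has non-zero discriminant. It is a non-empty $G_n$-stable affine open subset. For $L\in X$ the map $\phi\mapsto L\phi^t$ is injective, since $\det L\neq0$. Applying Lemma \ref{unip} to the action \eqref{act}, we get
$$
W_n/P_n\;\sim\;(\cK\times S^3V)/G_n,
$$
where $\cK\subset X\times(S^2V\otimes B)$ is a subbundle of rank $6n-3n=3n$.

We view $\cK\times S^3V$ as a vector bundle over $X\times S^3V$. By Lemma \ref{free}, the group $G_n/Z$ acts generically freely on this base. The bundle has rank $3n$, and $Z$ acts on its fibres by $t^3$. The constant bundle with fibre $\Hom(B,V)$ has the same two properties. By Lemma \ref{exchange}, $\cK\times S^3V$ is equivariantly birational to $R_n$.
\qed

\section{Rationality}\label{rat}

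\subsection{Proposition}\label{step}
We have
$$
R_3/G_3\;\sim\;\bigl((V\otimes S^2V)\oplus S^3V\bigr)/\GL(V),
$$
and for $n\geq4$,
$$
R_n/G_n\;\sim\;R_{n-3}/G_{n-3}\times\Aff^{3n+9}.
$$

\pf
For $n\geq3$ the surjections form a dense orbit in $\Hom(B,V)$. Write $B=V\oplus B'$ with $\dim B'=m=n-3$, and take the projection to $V$ as a point of this orbit. Its stabilizer consists of the pairs
$$
\left(g,\;\begin{pmatrix}g&0\\ \psi&b'\end{pmatrix}\right),\qquad
g\in\GL(V),\quad b'\in\GL(B'),\quad\psi\in\Hom(V,B').
$$
By \ref{slice}, $R_n/G_n$ is birational to the quotient of $(V\otimes S^2B)\oplus S^3V$ by this group. For $n=3$ this is the first assertion.

Now let $m\geq1$. The stabilizer is $G_m\ltimes\Hom(V,B')$. We write
$$
L=\begin{pmatrix}L_0&L_1^t\\ L_1&L_2\end{pmatrix},
$$
with $L_0\in V\otimes S^2V$, $L_1\in V\otimes V\otimes B'$ and $L_2\in V\otimes S^2B'$. The element $\psi$ fixes $L_0$ and $H$, and acts on the other blocks by
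$$
L_1\longmapsto L_1+\psi L_0,\qquad
L_2\longmapsto L_2+\psi L_1^t+L_1\psi^t+\psi L_0\psi^t .
$$

Let $X_0\subset V\otimes S^2V$ be the affine open subset where $\det L_0$ defines a smooth cubic. For $L_0\in X_0$ the map $\psi\mapsto\psi L_0$ is injective. Lemma \ref{unip} gives
$$
R_n/G_n\;\sim\;\bigl(\cK'\times(V\otimes S^2B')\times S^3V\bigr)/G_m,
$$
where $\cK'\subset X_0\times(V\otimes V\otimes B')$ has rank $9m-3m=6m$.

The variety in brackets is a vector bundle over $X_0\times(V\otimes S^2B')\times S^3V$. The subgroup $Z\subset G_m$ acts trivially on this base and acts by $t^3$ on the fibres. By Lemma \ref{free}, $G_m/Z$ acts generically freely on the base. So Lemma \ref{exchange} allows us to replace the bundle by the constant bundle with fibre $\Hom(B',V)^{\oplus2}$. We obtain
$$
R_n/G_n\;\sim\;\bigl(R_m\oplus\Hom(B',V)\oplus(V\otimes S^2V)\bigr)/G_m .
$$

The group $Z'$ acts trivially on this representation, and $G_m/Z'$ acts generically freely on $R_m$. By \ref{noname} the quotient is birational to $R_m/G_m\times\Aff^{3m+18}$, and $3m+18=3n+9$.
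\qed

\subsection{The case $n=1$}\label{n1}
The first two summands of $R_1$ are copies of $V$, twisted by characters of $\GL(B)=\Gm$. The pairs $(v,w)$ of independent vectors form a dense orbit in their sum. The stabilizer of such a pair is the connected group
$$
\{(g,\mu):\;gv=\mu^{-2}v,\;\;gw=\mu w\}.
$$
It preserves the flag $\langle v\rangle\subset\langle v,w\rangle\subset V$, so it acts triangularly on $S^3V$. By \ref{slice} and Miyata's theorem, $R_1/G_1$ is rational.

\subsection{The case $n=2$}\label{n2}
The injections form a dense orbit in $\Hom(B,V)$. We fix one and write $V=B\oplus\langle x_0\rangle$. Its stabilizer is identified with the subgroup of $\GL(V)$ preserving $B$. By \ref{slice} we have to consider the action of this subgroup on $(V\otimes S^2B)\oplus S^3V$.

Write $H=ax_0^3+x_0^2h_1+x_0h_2+h_3$ with $h_i\in S^iB$. The unipotent radical consists of the substitutions $x_0\mapsto x_0+u$, $u\in B$, and these change $h_1$ into $h_1+3au$. On the open set $a\neq0$, each of its orbits thus contains exactly one point with $h_1=0$. Therefore
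$$
R_2/G_2\;\sim\;A/(\GL(B)\times\Gm),\qquad
A=(V\otimes S^2B)\oplus\{H:\;h_1=0\}.
$$

The representation $A$ has $B\otimes S^2B=S^3B\oplus(B\otimes\det B)$ as a direct summand. The non-zero vectors of $B\otimes\det B$ form one orbit. The stabilizer of such a vector is connected and preserves a line in $B$. It lies in a Borel subgroup defined over $\QQ$, so it acts triangularly on a complement of $B\otimes\det B$ in $A$. By \ref{slice} and Miyata's theorem, $R_2/G_2$ is rational.

\subsection{The case $n=3$}\label{n3}
Let $D=\det V$ and $A=\mathfrak{sl}(V)\otimes D$. Then
$$
V\otimes S^2V=S^3V\oplus A,\qquad\End(V)\otimes D=A\oplus D .
$$
All these are representations of $\bar G=\GL(V)/\mu_3$. We put $U=(\End(V)\otimes D)^{\oplus2}$.

The group $\bar G$ acts generically freely on $S^3V\oplus A$. In fact, a smooth cubic has finite stabilizer in $\PGL(V)$, and no non-trivial element of this finite group fixes a general point of $\PP(A)$. A scalar which fixes a non-zero cubic form lies in $\mu_3$.

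The group $\bar G$ also acts generically freely on $U$. If $g$ fixes a general pair of matrices, then taking traces gives $\det g=1$. So $g$ commutes with both matrices, and hence $g\in\mu_3$.

Both $S^3V$ and $A\oplus D\oplus D$ have dimension ten. Proposition \ref{step} and three applications of \ref{noname} now give
\begin{align*}
R_3/G_3&\sim(S^3V\oplus A\oplus S^3V)/\bar G\\
&\sim(S^3V\oplus A)/\bar G\times\Aff^{10}\\
&\sim(S^3V\oplus A\oplus A\oplus D\oplus D)/\bar G\;=\;(S^3V\oplus U)/\bar G\\
&\sim U/\bar G\times\Aff^{10}.
\end{align*}

A scalar $\lambda$ acts on $U$ by $\lambda^3$, so $U/\bar G\sim\PP(\End(V)^{\oplus2})/\PGL(V)$. Adjoining the trace of the first matrix to the function field of this quotient gives the function field of $\End(V)^{\oplus2}/\PGL(V)$. Hence
$$
R_3/G_3\;\sim\;\End(V)^{\oplus2}/\PGL(V)\times\Aff^9,
$$
which is rational by Formanek's theorem.

\subsection{Theorem}\label{main}
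For every $d\geq5$, the moduli space $\cS_d^-$ of smooth plane curves of degree $d$ with a theta characteristic having exactly one section is rational over $\QQ$.

\pf
By Propositions \ref{model} and \ref{linear}, $\cS_d^-\sim R_n/G_n$ with $n=d-3$. This quotient is rational for $n=1,2,3$ by \ref{n1}, \ref{n2} and \ref{n3}. Proposition \ref{step} then gives its rationality for all $n$.
\qed

\section{Cubic hypersurfaces and K3 surfaces}\label{cubics}

\subsection{Cubics containing a linear space}\label{cub}
Let $y$ be the column formed by a basis of $B$. To $M\in W_n$ we associate the cubic form
$$
F_M=y^tLy+2y^tQ+H\;\in\;S^3(V\oplus B).
$$
This identifies $W_n$ with the space of cubic forms on $\PP^{n+2}$ which vanish on the linear space $\Pi\cong\PP^{n-1}$ cut out by $V$. The action \eqref{act} is the substitution $y\mapsto y+\phi^t$. Thus $P_n$ is the group of all linear automorphisms which preserve $\Pi$, and it contains the scalars. So $W_n/P_n$ parametrizes, up to projective equivalence, cubic hypersurfaces in $\PP^{n+2}$ together with a $\PP^{n-1}$ contained in them. For $n=2$ these are the cubic threefolds with a line.

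\subsection{Theorem}\label{c8}
The moduli space $\cC_8$ of smooth cubic fourfolds containing a plane is rational over $\QQ$.

\pf
Let $n=3$. The general member of $W_3$ is smooth, because the Fermat cubic fourfold contains a plane. We check that it contains no plane other than $\Pi$.

The planes $\Pi'$ for which $\Pi\cap\Pi'$ is empty, a point or a line form families of dimension $9$, $8$ and $5$ respectively. The restriction of $W_3$ to $\Pi'$ is the space of all cubic forms vanishing on $\Pi\cap\Pi'$. So containing $\Pi'$ imposes $10$, $9$ and $6$ independent conditions on $W_3$ respectively. In each case the number of conditions exceeds the dimension of the family, as required.

Any projective equivalence between general members of $W_3$ therefore preserves $\Pi$. By \ref{cub}, the general fibres of the dominant map $W_3\dashrightarrow\cC_8$ are the orbits of $P_3$. Hence $\cC_8\sim W_3/P_3\sim\cS_6^-$, and Theorem \ref{main} applies.
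\qed

\subsection{K3 surfaces of degree two}
Let $X$ be the double plane branched along a very general sextic $C$. The elements of order two in the Brauer group of $X$ are of three types. They correspond to the odd theta characteristics of $C$, to its even theta characteristics, and to the points of order two of its Jacobian (\cite{vG}, \S9). Thus the case $d=6$ of Theorem \ref{main} gives a rational parameter space for the K3 surfaces of degree two with a Brauer class of the first type.

Our argument does not apply to the other two types. Their general members are given by symmetric $6\times6$ matrices of linear forms and by symmetric $3\times3$ matrices of quadratic forms. In both cases the space of matrices is an irreducible representation, so there is no analogue of the bundle $\cK$ which we exchanged in Proposition \ref{linear}.

\end{document}
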